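\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\hH}{\mathfrak H}
\newcommand{\hF}{\mathfrak F}
\newcommand{\hG}{\mathfrak G}
\newcommand{\hK}{\mathfrak K}
\newcommand{\hV}{\mathfrak V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Trotter product formula for unitary groups\\ without semiboundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords:} Trotter product formula, unitary groups, form sums,
infinitesimal form bounds, Feynman path integrals

\medskip
\noindent{\bf Subject classification:} Primary 47A55, 47D03, 81Q30; Secondary 47B25

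\medskip
\noindent{\bf Abstract:} Exner and Neidhardt proved that
\[
\lim_{n\to\infty}\int_0^T\big\|\big(e^{-itA/n}e^{-itB/n}\big)^nh-e^{-itC}h\big\|^2dt=0
\]
for non-negative self-adjoint $A$ and $B$ with densely defined form sum $C$.
We determine how large a negative part this formula tolerates. It holds for
self-adjoint operators obeying the form bounds $A_-\le\eps|B|+b(\eps)$ and
$B_-\le\eps|A|+b(\eps)$, $0<\eps<1$, with a non-increasing function $b\ge1$,
provided
\[
\int_0^1\log b(\eps)\,d\eps<\infty .
\]
The condition is exact: for every $b$ violating it we construct such a pair,
with $A\ge0$, whose Trotter products have no limit, not even a weak one, in
$L^2$ of any time interval $(0,T)$. In particular, the formula is false in
general for sums defined by the KLMN theorem.

\section{Introduction}

This paper asks to what extent the Trotter formula for the unitary group of a
form sum depends on the positivity of the summands. For Feynman path integrals
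this is the question whether a strongly singular repulsive potential may be
accompanied by an unbounded attractive one.

We begin with what is known. Let $A$ and $B$ be self-adjoint operators in a
separable Hilbert space $\hH$, and put
\[
U(\tau):=e^{-i\tau A}e^{-i\tau B}.
\]
If $A+B$ is essentially self-adjoint, then by Trotter's theorem \cite{Tr} the
products $U(t/n)^n$ converge strongly to the group generated by its closure.
Signs play no role in this result, which Nelson \cite{Ne} applied to the Feynman
integral. For the form sum $C$ of two non-negative operators, Kato \cite{Ka78}
proved the product formula for the semigroup $e^{-tC}$. The addendum to his
paper contains an extension to sectorial forms due to Simon.

The unitary group of a form sum was first approximated by modified products.
Ichinose \cite{Ich} used spectral cut-offs. Lapidus \cite{La}, see also
\cite{BL} and \cite[Section 11.3]{JL}, used resolvents and showed that
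\begin{equation}\label{lap}
\big((I+itA/n)^{-1}(I+itB/n)^{-1}\big)^n\longrightarrow e^{-itC}
\end{equation}
strongly. His theorem has the natural generality of the KLMN construction:
$A\ge0$, the form sum is densely defined, and the negative part of $B$ is form
bounded with respect to $A$ with relative bound less than one.

Following work of Exner and Ichinose \cite{EI} on the Zeno formula and of Cachia
\cite{Ca} on arithmetic means, Exner and Neidhardt \cite{EN} returned to the
unmodified products. They proved that
\begin{equation}\label{L2}
\lim_{n\to\infty}\int_0^T\big\|U(t/n)^nh-e^{-itC}h\big\|^2dt=0
\end{equation}
for all $h\in\hH$ and $T>0$ if $A\ge0$, $B\ge0$ and $C$ is densely defined. This
theorem, developed further with Zagrebnov in \cite{ENZ}, is the closest
predecessor of ours. Its proof continues $U(\cdot)$ to a bounded holomorphic
function in a half-plane, which requires both operators to be bounded below.
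Already an attractive Coulomb term is therefore excluded.

One would like to have \eqref{L2} under the hypotheses of \eqref{lap}. We show
that this is impossible, even for relative bound zero, and we find the exact
condition on an infinitesimal form bound under which \eqref{L2} survives. We keep
the topology of \eqref{L2} throughout and do not discuss convergence at a fixed
time.

Section 2 states the two theorems and their consequences for Schr\"odinger
operators. Section 3 proves convergence. Section 4 studies an auxiliary operator
on the line, from which the counterexample is built in Section 5.

\section{The main results}

For a self-adjoint operator $X$ we write $X_\pm:=(|X|\pm X)/2$. If $X\ge0$, we
set $X[u]:=\|X^{1/2}u\|^2$ on $\dom(X^{1/2})$ and $X[u]:=\infty$ elsewhere. This
is a lower semicontinuous function on $\hH$. Inequalities between non-negative
operators refer to these functions. Scalar products are linear in the first
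argument.

Throughout, $b:(0,1)\to[1,\infty)$ is a non-increasing function. We consider
self-adjoint operators $A$ and $B$ such that
\begin{equation}\label{sub}
A_-\le\eps|B|+b(\eps),\qquad B_-\le\eps|A|+b(\eps),\qquad 0<\eps<1 .
\end{equation}
On $\cQ:=\dom(|A|^{1/2})\cap\dom(|B|^{1/2})$ we define the forms
\[
\mathfrak p[u]:=|A|[u]+|B|[u],\qquad
\mathfrak c[u]:=A_+[u]-A_-[u]+B_+[u]-B_-[u].
\]
By \eqref{sub}, $\frac12\mathfrak p-4b(\frac14)\le\mathfrak c\le\mathfrak p$. Thus
$\mathfrak c$ is closed and bounded below. It defines a self-adjoint operator $C$,
the form sum, in the closure $\hH_0$ of $\cQ$. Let $P$ be the orthogonal
projection onto $\hH_0$.

\begin{theo}\label{T1}
Let $A$ and $B$ be self-adjoint operators satisfying \eqref{sub}, where
\begin{equation}\label{log}
\int_0^1\log b(\eps)\,d\eps<\infty .
\end{equation}
Then, for all $h\in\hH_0$ and $T>0$,
\begin{gather}
\lim_{n\to\infty}\int_0^T\big\|\big(e^{-itA/n}e^{-itB/n}\big)^nh-e^{-itC}h\big\|^2dt=0,
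\label{main}\\
\lim_{n\to\infty}\int_0^T\big\|\big(e^{-itA/2n}e^{-itB/n}e^{-itA/2n}\big)^nh-e^{-itC}h\big\|^2dt=0.
\label{sym}
\end{gather}
For arbitrary $h\in\hH$, the functions $U(t/n)^nh$ converge weakly in
$L^2([0,T],\hH)$ to $e^{-itC}Ph$.
\end{theo}

The main theorem of \cite{EN} is the case $A_-=B_-=0$, $\hH_0=\hH$. The second
theorem says that \eqref{log} cannot be weakened at all.

\begin{theo}\label{T2}
Let $\int_0^1\log b(\eps)\,d\eps=\infty$. Then there are self-adjoint operators
$A\ge0$ and $B$ in a separable Hilbert space $\hH$, satisfying \eqref{sub} and
$\cQ=\dom(A^{1/2})$, and a vector $e\in\hH$ with the following property. For no
$T>0$ does the sequence of functions $t\mapsto U(t/n)^ne$ converge weakly in
$L^2([0,T],\hH)$.
\end{theo}

For these pairs \eqref{lap} holds while \eqref{L2} fails. As an illustration, the
bound $b(\eps)=\exp(\eps^{-\beta})$, $\beta>0$, guarantees \eqref{L2} if and only
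if $\beta<1$.

\begin{rem}
Let $A=-\Delta$ in $L^2(\R^d)$, and let $B=V$ be a real potential with
$V_+\in L^1_{\rm loc}(\R^d)$, so that $\hH_0=\hH$. The generalized Feynman integral
of \cite{EN} is the limit in \eqref{main}. It was shown there to exist for
$V_-=0$. Theorem \ref{T1} gives its existence in the following cases.
\begin{enumerate}
\item[(i)] $V_-$ is uniformly locally in $L^p$ with $d/2<p<\infty$, $p\ge1$. The
H\"older and Gagliardo--Nirenberg inequalities on unit cubes give
$b(\eps)=c\,\eps^{-d/(2p-d)}$. Finite sums of such pair potentials in a many-body
Hamiltonian are covered as well.
\item[(ii)] $d=1$ and $V_-$ is form bounded with respect to $A$. Testing on
translates of a bump function reduces this to (i) with $p=1$. On the line we
thus reach all locally integrable potentials to which \eqref{lap} applies.
\item[(iii)] $d\ge3$ and $V_-(x)\le c|x|^{-2}(1+|\log|x||)^{-\gamma}$ with
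$\gamma>1$. Hardy's inequality gives $b(\eps)=\exp(c'\eps^{-1/\gamma})$.
\end{enumerate}
The operators of Theorem \ref{T2} are not Schr\"odinger operators. We do not
decide whether \eqref{log} can be dropped for $-\Delta+V$ when $d\ge2$.
\end{rem}

\section{Proof of Theorem \ref{T1}}

Both theorems use the functions
\[
\phi(\lambda):=\inf_{0<\eps<1}\big(\eps\lambda+b(\eps)\big)\quad(\lambda\ge0),
\qquad \alpha(\lambda):=\phi(\lambda)/\lambda\quad(\lambda>0).
\]
The function $\phi\ge1$ is concave and non-decreasing, while $\alpha$ decreases to
zero.

\begin{lem}\label{dini}
Condition \eqref{log} holds if and only if
$\int_1^\infty\alpha(\lambda)\,d\lambda/\lambda<\infty$.
\end{lem}

\begin{proof}
The set $\{\eps\in(0,1):b(\eps)>\eps\lambda\}$ is an interval with endpoints $0$
and $m=m(\lambda)$. If $\eps<m$, then $b(\eps)\ge m\lambda$ by monotonicity. Hence
$\alpha(\lambda)\ge m$. For large $\lambda$ we have $m<1$, and letting
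$\eps\downarrow m$ gives $\alpha(\lambda)\le2m$. Finally, by Fubini's theorem,
\[
\int_1^\infty m(\lambda)\frac{d\lambda}{\lambda}
=\int_0^1\log\frac{b(\eps)}{\eps}\,d\eps=1+\int_0^1\log b(\eps)\,d\eps .\qedhere
\]
\end{proof}

In this second form the condition occurs in the work of Maz'ya and Verbitsky
\cite{MV}, where it forces a non-negative potential on $\R^d$, $d\ge3$, to lie in
the Kato class.

In place of the holomorphic continuation, which is no longer available, we use the
harmonic extension of each factor:
\[
F_n(x,t):=\Big(e^{-(x|A|+itA)/n}\,e^{-(x|B|+itB)/n}\Big)^n,\qquad x\ge0,\ t\in\R .
\]
These are contractions, strongly continuous for $x\ge0$ and continuously
differentiable in norm for $x>0$, and $F_n(0,t)=U(t/n)^n$. The point is that the
damping in each factor controls the Cauchy--Riemann defect of its neighbours,
uniformly in $n$. The use of an integrable differential inequality to reach the
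boundary is borrowed from Mourre's method \cite{Mo,ABG}.

\begin{lem}\label{CR}
Assume \eqref{sub}. Let $h\in\dom(B_-^{1/2})$ and $g\in\dom(A_-^{1/2})$ be unit
vectors, and put $q_n(x,t):=(F_n(x,t)h,g)$. Then, for $x>0$,
\[
|(\partial_x+i\partial_t)q_n(x,t)|\le B_-[h]+A_-[g]+4\phi(1/x).
\]
\end{lem}

\begin{proof}
Let $X_k=B$ for odd $k$ and $X_k=A$ for even $k$. Put
$G_k:=e^{-(x|X_k|+itX_k)/n}$, so that $F_n=G_{2n}\cdots G_1$, and
\[
u_k:=G_k\cdots G_1h,\quad u_0:=h,\qquad
v_k:=G_{k+1}^*\cdots G_{2n}^*g,\quad v_{2n}:=g .
\]
Since $(\partial_x+i\partial_t)G_k=-\frac2n(X_k)_-G_k$ and $G_k$ is a contraction
commuting with $(X_k)_-$, we have
\begin{equation}\label{CR1}
|(\partial_x+i\partial_t)q_n|\le\frac1n\sum_{k=1}^{2n}
\big((X_k)_-[u_{k-1}]+(X_k)_-[v_k]\big).
\end{equation}
The inequality $1-e^{-s}\ge se^{-s}$ gives
$\|u_{k-1}\|^2-\|u_k\|^2\ge\frac{2x}n|X_k|[u_k]$. Therefore
$\sum_{k=1}^{2n}|X_k|[u_k]\le n/(2x)$. For $k\ge2$, \eqref{sub} gives
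$(X_k)_-[u_{k-1}]\le\eps|X_{k-1}|[u_{k-1}]+b(\eps)$. Hence
\[
\frac1n\sum_{k=1}^{2n}(X_k)_-[u_{k-1}]\le B_-[h]+\frac{\eps}{2x}+2b(\eps).
\]
In the same way $\sum_{k=0}^{2n-1}|X_{k+1}|[v_k]\le n/(2x)$, and
$(X_k)_-[v_k]\le\eps|X_{k+1}|[v_k]+b(\eps)$ for $k<2n$. So the terms with $v_k$
obey the same estimate with $A_-[g]$ in place of $B_-[h]$. We insert both
estimates into \eqref{CR1} and minimize over $\eps$.
\end{proof}

We now prove the theorem. Let $h,g$ be as in Lemma \ref{CR} and let
$\zeta\in C_c^1(0,T)$. For $x>0$,
\[
\frac d{dx}\int\zeta q_n\,dt=\int\zeta\,(\partial_x+i\partial_t)q_n\,dt+i\int\zeta'q_n\,dt .
\]
Integration in $x$ yields
\begin{multline}\label{unif}
\Big|\int\zeta(t)\big(q_n(x,t)-q_n(0,t)\big)dt\Big|\\
\le x\|\zeta'\|_1+\|\zeta\|_1\Big(xB_-[h]+xA_-[g]
+4\int_{1/x}^\infty\alpha(\lambda)\frac{d\lambda}\lambda\Big).
\end{multline}
The right side does not depend on $n$. By Lemma \ref{dini} it tends to zero with $x$.

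For $x>0$ we use the theorem of Kato and Simon \cite[Theorem and Addendum]{Ka78}.
It states that if $S_1,S_2$ are m-sectorial operators with vertex zero, then
$(e^{-S_1/n}e^{-S_2/n})^n\to e^{-S}P$ strongly. Here $P$ projects onto the closure
of the intersection of the two form domains, and $S$ is the operator in that
subspace associated with the sum of the forms. The normal operators $x|A|+itA$ and
$x|B|+itB$ are of this type, with form domains $\dom(|A|^{1/2})$ and
$\dom(|B|^{1/2})$. Thus
\[
F_n(x,t)\to e^{-S(x,t)}P\quad\text{strongly as }n\to\infty,
\]
where $S(x,t)$ is associated with the form $x\mathfrak p+it\mathfrak c$ in $\hH_0$.

For $t\ne0$ the spectral theorem shows that $I+itC$ extends to an isomorphism from
the form domain $\cQ$ onto its antidual. The form $\mathfrak p$ is bounded on
$\cQ$. By the Neumann series, $(I+S(x,t))^{-1}\to(I+itC)^{-1}$ as $x\to+0$. Hence
$e^{-S(x,t)}\to e^{-itC}$ strongly \cite[Theorem IX.2.16]{Ka}. Letting first
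$n\to\infty$ and then $x\to+0$ in \eqref{unif}, we obtain by dominated convergence
\[
\lim_{n\to\infty}\int\zeta(t)\big(U(t/n)^nh,g\big)dt=\int\zeta(t)\big(e^{-itC}Ph,g\big)dt .
\]
By density and uniform boundedness, $U(t/n)^nh\to e^{-itC}Ph$ weakly in
$L^2([0,T],\hH)$ for every $h\in\hH$. If $h\in\hH_0$, all these functions and
their limit have norm $T^{1/2}\|h\|$, so the convergence is strong. This is
\eqref{main}. The symmetric product equals $e^{itA/2n}U(t/n)^ne^{-itA/2n}$, and
$e^{\pm itA/2n}\to I$ strongly on $L^2([0,T],\hH)$. This gives \eqref{sym}. \qed

\section{An auxiliary operator on the line}

From now on we assume that \eqref{log} fails. By Lemma \ref{dini},
$\int_1^\infty\alpha(\lambda)\,d\lambda/\lambda=\infty$. In particular
$\phi(\lambda)\to\infty$.

In Section 5 we shall see that spectral components of size $n$ leave a
$t$-dependent trace in $n(I-U(t/n))$. Here we design this trace so that it has an
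approximate null vector for every $t$ in an interval. The mechanism is a resonance
of Wigner--von Neumann type, of the kind familiar from the limits of Mourre
theory \cite{ABG}. Non-resonant terms are removed by correctors, as in asymptotic
integration \cite{HL}.

\subsection{Definition of the operator}

Let $J:=[4,5]$ and $J':=[\frac72,\frac{11}2]\subset(\pi,2\pi)$. On $J'$ the function
$-q\cot(q/2)$ takes values in $(0,14)$ and has positive derivative. Given an
integer $L\ge1$, choose $\omega\in C_c^\infty(\R)$ with $0\le\omega\le14$ which equals
$-q\cot(q/2)$ on $J'$ and is non-decreasing on $(-\infty,15L]$. For $t\in J$ put
\[
H_t(q):=t+\tan(t/2)\,\omega(q)=t\Big(1-\frac{\omega(q)}{\omega(t)}\Big).
\]
The only zero of $H_t$ in $(-\infty,15L]$ is $q=t$. The number
$\gamma_t:=-H_t'(t)$ is positive, continuous in $t$, and independent of $L$.

Let $D:=-i\,d/dy$ in $L^2(\R)$. We fix once and for all a Schwartz function
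$\xi_0$ whose Fourier transform $\int e^{-iqy}\xi_0(y)dy$ is supported in $J'$ and
equals one on $J$. The function $\xi:=\omega(D)^{-1/2}\xi_0$ does not depend on $L$.

In this section the summation indices $j,k$ are odd integers. Put
\[
w_j:=\max\Big\{0,\,1-\frac{|j|-1}{2L}\Big\}.
\]
These weights vanish unless $|j|\le2L-1$, and direct summation gives
\begin{equation}\label{w}
\sum_{\pm k>0}w_k(w_k-w_{k-2})=\frac1{2L}\mp\frac12 .
\end{equation}
We define a bounded operator $K:L^2(\R)\to L^2(0,\infty)$, and record its adjoint:
\[
(Kv)(s):=\sum_jw_j\,v(js),\qquad
(K^*g)(y)=\sum_{k:\,ky>0}\frac{w_k}{|k|}\,g(y/k).
\]
For $R\ge L$ so large that $\alpha(R^2)\le1$ we set
\[
r:=R+|y|,\qquad
\rho(y):=\frac{\alpha(r^2)}{24L^3\,r}=\frac{\phi(r^2)}{24L^3\,r^3},\qquad
\sigma(y):=\int_0^{|y|}\rho(s)\,ds .
\]
Our assumption on $b$ means precisely that $\sigma(y)\to\infty$ as $|y|\to\infty$.
The operator to be studied is
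\[
M_t:=iH_t(D)+\Gamma_t,\qquad \Gamma_t:=K^*\rho(s)(1-e^{2its})K,\qquad t\in J .
\]

\begin{lem}\label{weights}
One has $\rho\le1/R$, $|\rho'|\le3\rho/R$ a.e., and, for $\mu\ge1$ and $y,z\in\R$,
\begin{gather}
\rho(y/\mu)\le\mu^3\rho(y),\qquad \rho(y+z)\le(1+|z|)^3\rho(y),\label{r1}\\
0\le\sigma(\mu y)-\sigma(y)\le\alpha(R^2)\log\mu,\label{r2}\\
\int_0^\infty|\mu^{-1}\rho(y/\mu)-\rho(y)|\,dy\le2\alpha(R^2)\log\mu .\label{r3}
\end{gather}
Moreover, for $v\in L^2(\R)$,
\begin{equation}\label{r4}
\int_0^\infty2s\rho(s)|(Kv)(s)|^2ds\le\frac16\int_\R\alpha(r^2)|v(y)|^2dy .
\end{equation}
\end{lem}

\begin{proof}
As functions of $r$, $\rho$ is locally Lipschitz and decreasing, and $r^3\rho$ is
non-decreasing. This gives the bound on $\rho'$ and \eqref{r1}. The estimate
$\rho\le\alpha(R^2)/r$ gives $\rho\le1/R$ and \eqref{r2}.

Since $\alpha$ decreases, the negative part of $\mu^{-1}\rho(y/\mu)-\rho(y)$ is at most
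$\alpha(R^2)\big(\frac1{R+y}-\frac1{\mu R+y}\big)$ for $y>0$. The integral of this
bound is $\alpha(R^2)\log\mu$. The positive part has no larger integral, because the
integral of the whole difference over $(0,Y)$ is $\sigma(Y/\mu)-\sigma(Y)\le0$. This
proves \eqref{r3}.

Finally, $|(Kv)(s)|^2\le2L\sum_{|j|<2L}|v(js)|^2$, and by \eqref{r1}
\[
\int_0^\infty s\rho(s)|v(js)|^2ds\le|j|\int_{jy>0}|y|\rho(y)|v(y)|^2dy .
\]
As $1+3+\dots+(2L-1)=L^2$, the left side of \eqref{r4} is at most
$4L^3\int|y|\rho|v|^2dy$, which gives the claim.
\end{proof}

\subsection{Approximate null vectors}

\begin{prop}\label{null}
There is an absolute constant $\kappa$ with the following property. For every $L$
and all sufficiently large $R$ there are $\ell>0$ and functions $v_t$, $t\in J$,
supported in $[-\ell,\ell]$, such that $|v_t|\le2$, $|(v_t,\xi_0)|\ge\frac12$ and
\[
\int\rho\,|v_t|^2dy\le\kappa,\qquad \int\rho^{-1}|M_tv_t|^2dy\le\frac\kappa{L^2}.
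\]
\end{prop}

\begin{proof}
We fix $L$ and let $R\to\infty$. The symbols $O$ and $o$ may depend on $L$, but are
uniform in $t\in J$ and in $y$. Put $\|g\|_*^2:=\int\rho^{-1}|g|^2dy$.

Call a function $g$, depending on $R$ and $t$, \emph{localized} if it is supported
in a set $\{\sigma\le O(1)\}$. Then $\|g\|_*=O(\sup|g|/\rho)$. By \eqref{r2}, a fixed
dilation of a localized function is localized. Call $g$ an \emph{amplitude} if it
is localized, locally Lipschitz on $\R\setminus\{0\}$, and satisfies there
$g=O(\rho)$ and $g'=O(\rho/R)$.

\smallskip
\emph{Step 1: the action of $H_t(D)$.} By \eqref{r1}, translation by $z$ has norm at
most $(1+|z|)^{3/2}$ with respect to $\|\cdot\|_*$. For an amplitude $g$, the
difference $g(y-z)-g(y)$ is an integral of translates of $g'$, plus a contribution
of the jump at zero which is $O(\rho(0))$ and is supported in $|y|\le|z|$. Hence
\begin{equation}\label{transl}
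\|g(\cdot-z)-g\|_*\le O\big(R^{-1}+\rho(0)^{1/2}\big)(1+|z|)^3=o(1)(1+|z|)^3 .
\end{equation}
Write $\omega(q)=\int\check\omega(z)e^{-iqz}dz$ with a Schwartz function
$\check\omega$. Then
\[
\omega(D)(ge^{iqy})=e^{iqy}\int\check\omega(z)e^{-iqz}g(y-z)\,dz .
\]
So \eqref{transl} gives, uniformly in $q\in\R$,
\begin{equation}\label{H0}
\big\|(H_t(D)-H_t(q))(ge^{iqy})\big\|_*=o(1).
\end{equation}

Cutting off $e^{-x/2}$ far from the origin, we obtain a smooth compactly supported
function $f$ on $[0,\infty)$ with
\[
f(0)=1,\qquad 0\le f(x)\le e^{-x/2},\qquad \int_0^\infty|f'+\tfrac12f|^2dx\le L^{-2}.
\]
Put $\chi(y):=f(\sigma(y)/\gamma_t)$. This function is even, Lipschitz and localized,
and $\chi'=\gamma_t^{-1}\sgn(y)\rho\,f'(\sigma/\gamma_t)$ is an amplitude. Integrating
\eqref{transl} for $g=\chi'$, we get
$\|\chi(\cdot-z)-\chi+z\chi'\|_*=o(1)(1+|z|)^4$. Now
$\int\check\omega(z)ze^{-itz}dz=i\omega'(t)$, $H_t(t)=0$ and $H_t'(t)=-\gamma_t$. It follows that
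\begin{equation}\label{H1}
\big\|iH_t(D)(\chi e^{ity})+\gamma_t\chi'e^{ity}\big\|_*=o(1).
\end{equation}

\emph{Step 2: the action of $\Gamma_t$.} The formulas for $K$ and $K^*$ give
\[
\Gamma_t(\chi e^{ity})=\sum_{|k|\le2L-1}\ \sum_{|j|\le2L+1}g_{jk}(y)\,e^{itjy/k},
\]
where $g_{jk}(y)=0$ for $ky<0$ and, for $ky>0$,
\[
g_{jk}(y):=\frac{w_k}{|k|}\,\rho\Big(\frac yk\Big)
\Big[w_j\,\chi\Big(\frac{jy}k\Big)-w_{j-2}\,\chi\Big(\frac{(j-2)y}k\Big)\Big].
\]
By Lemma \ref{weights}, each $g_{jk}$ is an amplitude.

Consider the resonant terms $j=k$. The difference $|k|^{-1}\rho(y/k)-\rho(y)$ is
$O(\rho)$ and has $L^1$-norm $o(1)$ by \eqref{r3}, so its $\|\cdot\|_*$-norm is $o(1)$.
The difference $\chi((k-2)y/k)-\chi(y)$ is localized and uniformly $o(1)$ by
\eqref{r2}. Using \eqref{w}, we conclude that
\begin{equation}\label{res}
\Big\|\sum_kg_{kk}-\Big(\frac1{2L}-\frac{\sgn y}2\Big)\rho\chi\Big\|_*=o(1).
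\end{equation}

\emph{Step 3: the corrector.} If $j\ne k$, then $tj/k\ne t$ and $tj/k\le15L$. Thus
$H_t(tj/k)$ is bounded away from zero for $t\in J$. Define
\[
v_t:=\chi e^{ity}+\widetilde v_t,\qquad
\widetilde v_t:=-\sum_{j\ne k}\frac{g_{jk}\,e^{itjy/k}}{iH_t(tj/k)} .
\]
The function $\widetilde v_t$ is localized and $O(\rho)$, hence $O(1/R)$. By
\eqref{r1}, $\Gamma_t\widetilde v_t$ is localized and $O(\rho/R)$, so
$\|\Gamma_t\widetilde v_t\|_*=o(1)$. By \eqref{H0}, $iH_t(D)\widetilde v_t$ cancels the
terms $j\neq k$ of Step 2 up to an error $o(1)$. Together with \eqref{H1} and
\eqref{res} this shows that
\[
M_tv_t=\rho\,\Big[\frac f{2L}-\sgn(y)\Big(f'+\frac f2\Big)\Big]e^{ity}+o(1)
\quad\text{in }\|\cdot\|_*,
\]
where $f$ and $f'$ are evaluated at $\sigma(y)/\gamma_t$. The substitution
$x=\sigma(y)/\gamma_t$ on each half-line yields
\[
\|M_tv_t\|_*\le\frac{3\sqrt{2\gamma_t}}{2L}+o(1),\qquad
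\int\rho|v_t|^2dy\le2\gamma_t+o(1).
\]
Moreover, $|v_t|\le1+o(1)$ and $v_t-e^{ity}\to0$ locally uniformly, so
$(v_t,\xi_0)\to1$. Finally, for fixed $R$ all $v_t$ are supported in one set
$\{\sigma\le\text{const}\}$, which is bounded because $\sigma(y)\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{Adding one scale}

The next lemma enlarges a given bounded pair so that, at the step sizes $t/n$ with
$t\in J$, the time averages of $(U(t/n)^ke,e)$ almost vanish.

\begin{lem}\label{ext}
There is an absolute constant $\kappa_1$ with the following property. Let $A'\ge0$
and $B'$ be bounded self-adjoint operators on $\hH'$, let $e\in\hH'$ be a unit
vector, and let $0<\delta<1$. Then there is a separable Hilbert space $\hK$ and,
for every sufficiently large $n$, there are bounded self-adjoint operators
$A_\circ\ge0$, $B_\circ$ on $\hK$ and a unitary $W$ on $\hH'\oplus\hK$ such that
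$\|W-I\|=O(n^{-1/2})$ and the operators
\[
A'':=A'\oplus A_\circ,\qquad B'':=W^*(B'\oplus B_\circ)W
\]
satisfy
\begin{gather}
B''_-\le\big(B'_-\oplus\tfrac12\phi(A_\circ)\big)+\delta,\qquad
B''_+\le(B'_+\oplus\kappa_1A_\circ)+\kappa_1\delta,\label{e1}\\
\Big|\frac1n\sum_{k=0}^{l-1}\big((e^{-itA''/n}e^{-itB''/n})^ke,e\big)\Big|\le4\delta,
\qquad t\in J,\quad 1\le l\le n.\label{e2}
\end{gather}
\end{lem}

\begin{proof}
The parameters are chosen in the order $L$, $R$, $n$, $N$.

\smallskip
\emph{Step 1: the effective generator.} For given $L$ take $R,\ell,v_t$ from
Proposition \ref{null}. Let $\hV:=L^2(\R)$, and let $\Lambda$ be multiplication on $\hV$ by
the function defined by
\[
\frac1{\Lambda(y)}:=\frac{\rho(y)}L+\frac1{r^2}+\frac1{L\ell}.
\]
It is bounded and boundedly invertible, and $\Lambda\le\min\{L/\rho,r^2\}$. Since
$R\ge L$, the proposition gives
\begin{equation}\label{small}
\|\Lambda^{-1/2}v_t\|^2\le(\kappa+16)/L,\qquad \|\Lambda^{1/2}M_tv_t\|^2\le\kappa/L .
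\end{equation}
Put $\hF_+:=L^2(\R)$, $\hF_-:=L^2(0,\ell)$ and $\hF:=\hF_+\oplus\hF_-$. Define
$\Theta:\hH'\oplus\hV\to\hF$ by
\[
\Theta(h\oplus u):=\big(\omega(D)^{1/2}\Lambda^{1/2}u+\delta(h,e)\xi\big)
\oplus\big(\rho^{1/2}K\Lambda^{1/2}u\big)\big|_{(0,\ell)} .
\]
On $\hF$ and on $\hH'\oplus\hV$, respectively, set
\[
\Xi_t:=i\tan(t/2)\oplus(1-e^{2its}),\qquad
\Psi_t:=it(0\oplus\Lambda)+\Theta^*\Xi_t\Theta .
\]
Since $Kv_t$ vanishes for $s>\ell$,
\[
\Psi_t(0\oplus\Lambda^{-1/2}v_t)=i\delta\tan(t/2)(v_t,\xi_0)\,e\ \oplus\ \Lambda^{1/2}M_tv_t .
\]
The coefficient of $e$ has modulus at least $\delta/4$. We divide by it and use
\eqref{small}. If $L$ is large enough, we obtain vectors $u_t\in\hV$ with
\begin{equation}\label{ut}
\|u_t\|+\|\Psi_tu_t-e\|\le\delta,\qquad t\in J .
\end{equation}
All these objects are now fixed.

\smallskip
\emph{Step 2: the operators.} Let $\hG:=L^2((0,\ell)\times(1,2))$, with variables
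$(s,x)$. We identify $\hF_-$ with the subspace of functions independent of $x$. On
$\hF_+\oplus\hG$ let $\nu$ be the operator equal to $1$ on $\hF_+$, to multiplication
by $-2s$ on $\hF_-$, and to zero on $\hG\ominus\hF_-$. With $\eta:=n^{-1/2}$ and $N>0$ put
\begin{gather*}
\hK:=\hV\oplus\hF_+\oplus\hG,\qquad A_\circ:=\Lambda\oplus n\oplus Nx,\qquad
B_\circ:=0\oplus n\nu,\\
W:=\exp\big(\eta(\Theta-\Theta^*)\big),
\end{gather*}
where $\Theta$ is extended by zero to $\hH'\oplus\hK$. Note that $W$ and $B''$ do not
depend on $N$, and that $\|W-I\|=O(\eta)$.

\smallskip
\emph{Step 3: the form bounds.} Let $z=h\oplus u\oplus g$ be a unit vector, with
$h\in\hH'$, $u\in\hV$ and $g\in\hF_+\oplus\hG$. The first component of $Wz$ is
$h+O(\eta)$, and the third is $g+\eta\Theta(h\oplus u)+O(\eta^2)$. Since
$B''_\pm=W^*(B'_\pm\oplus0\oplus n\nu_\pm)W$, we get
\[
B''_\pm[z]\le B'_\pm[h]+3n\,\nu_\pm[g]+3\,\nu_\pm[\Theta(h\oplus u)]+O(\eta).
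\]
We take $n$ so large that the last term is at most $\delta$.

For the upper sign, $3n\nu_+[g]\le3A_\circ[g]$ and
$3\nu_+[\Theta(h\oplus u)]\le84\Lambda[u]+6\delta^2\|\xi\|^2$. This gives the second
inequality in \eqref{e1}. For the lower sign we use \eqref{r4} and
$\alpha(r^2)\Lambda\le\alpha(\Lambda)\Lambda=\phi(\Lambda)$, obtaining
\[
3\nu_-[\Theta(h\oplus u)]\le\tfrac12\phi(\Lambda)[u].
\]
Also $3n\nu_-[g]\le\frac12\phi(A_\circ)[g]$ as soon as $\phi(N)\ge12n\ell$, which is true
for large $N$. This gives the first inequality.

\smallskip
\emph{Step 4: the limit $N\to\infty$.} Let $\Pi$ be the projection onto
$\hH'\oplus\hV\oplus\hF$. On $\hF$ and on the range of $\Pi$, respectively, define
the contractions
\[
Z:=e^{-it}\oplus0,\qquad Z_n:=e^{-it(A'\oplus\Lambda)/n}\oplus Z .
\]
For integers $j\ge1$ the compression $\Pi e^{-ijtA''/n}\Pi$ differs from $Z_n^j$ only on
$\hF_-$, where it is the scalar $\int_1^2e^{-ijtNx/n}dx=O(n/N)$. Furthermore,
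$e^{-itB''/n}=I+Y$ with $Y=\Pi Y\Pi$. Expanding the product in $Y$, we find for fixed
$n$ and $k$ that
\begin{equation}\label{zeno}
\lim_{N\to\infty}\Pi\big(e^{-itA''/n}e^{-itB''/n}\big)^k\Pi=\widetilde U^k,\qquad
\widetilde U:=Z_ne^{-itB''/n},
\end{equation}
in norm on the range of $\Pi$, uniformly in $t\in J$.

\smallskip
\emph{Step 5: the time averages.} Let $E:=e^{-it}\oplus e^{2its}$, the restriction of
$e^{-it\nu}$ to $\hF$. The operator $I-ZE$ has a uniformly bounded inverse for $t\in J$.
Write $u=u_t$ and put $p:=(I-ZE)^{-1}(I-Z)\Theta u$. Then
\begin{equation}\label{p}
Z(Ep-\Theta u)=p-\Theta u,\qquad (I-E)p=\Xi_t\Theta u .
\end{equation}
The second identity uses $(1-e^{-it})/(1+e^{-it})=i\tan(t/2)$.

Consider $z_t:=u\oplus\eta(p-\Theta u)$ in $(\hH'\oplus\hV)\oplus\hF$. Expanding the
exponential gives
\[
Wz_t=\big(u-\eta^2\Theta^*(p-\tfrac12\Theta u)\big)\oplus\eta p+O(\eta^3).
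\]
The operator $e^{-it(B'\oplus B_\circ)/n}$ fixes $u$, changes the $\eta^2$-term by
$O(\eta^4)$, and maps $p$ to $Ep$. Applying $W^*$, we obtain
\[
e^{-itB''/n}z_t=\big(u-\eta^2\Theta^*(I-E)p\big)\oplus\eta(Ep-\Theta u)+O(\eta^3).
\]
Applying $Z_n$ and using \eqref{p}, we arrive at
\[
n(I-\widetilde U)z_t=\Psi_tu_t+O(\eta),
\]
uniformly in $t\in J$. As $\widetilde U$ is a contraction, telescoping and \eqref{ut}
give, for $l\le n$ and large $n$,
\[
\Big\|\frac1n\sum_{k=0}^{l-1}\widetilde U^ke\Big\|
\le2\|z_t\|+\|n(I-\widetilde U)z_t-e\|\le2\delta+O(\eta)\le3\delta .
\]
For each such $n$, \eqref{e2} follows from \eqref{zeno} by taking $N$ large enough.
\end{proof}

\subsection{Infinitely many scales}

It remains to superpose widely separated scales, as is customary in counterexamples
to product formulas; see e.g.\ \cite{MS}.

Put $\delta_m:=2^{-m-1}$. We start from $\hH^{(0)}:=\mathbb Ce$ with $\|e\|=1$,
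$A^{(0)}=B^{(0)}:=0$ and $k_0:=1$. At stage $m\ge1$ we apply Lemma \ref{ext} to
$A^{(m-1)}$, $B^{(m-1)}$, $e$ and $\delta_m$. We denote the resulting objects by
$\hK_m,A_m,B_m,W_m$, and the new pair on $\hH^{(m)}:=\hH^{(m-1)}\oplus\hK_m$ by
$A^{(m)},B^{(m)}$. We take $n=n_m>k_{m-1}$ so large that
\[
\|W_m-I\|\le\delta_m/k_{m-1}.
\]
Let $U_m(\tau):=e^{-i\tau A^{(m)}}e^{-i\tau B^{(m)}}$ and $C^{(m)}:=A^{(m)}+B^{(m)}$. By Lie's
formula for bounded operators we can then choose $k_m>n_m$ with
\begin{equation}\label{lie}
\|U_m(t/k_m)^{k_m}-e^{-itC^{(m)}}\|\le\delta_m,\qquad 0\le t\le1 .
\end{equation}
Since $\sum_{m\ge1}\delta_m=\frac12$ and $\phi\ge1$, iteration of \eqref{e1} gives
\begin{equation}\label{forms}
B^{(m)}_-\le\phi(A^{(m)}),\qquad B^{(m)}_+\le\kappa_1(A^{(m)}+1).
\end{equation}

On $\hH:=\mathbb Ce\oplus\bigoplus_m\hK_m$ we extend each $W_m$ by the identity. The
products $\Omega_m:=W_1\cdots W_m$ converge in norm to a unitary $\Omega$, and
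$\|\Omega-\Omega_m\|\le\delta_m/k_m$. We define self-adjoint operators
\[
A:=0\oplus\bigoplus_mA_m,\qquad \widehat B:=0\oplus\bigoplus_mB_m,\qquad
B:=\Omega^*\widehat B\,\Omega .
\]
By construction, $\Omega_m^*\widehat B\,\Omega_m=B^{(m)}\oplus\bigoplus_{l>m}B_l$.

For $h\in\bigcup_m\hH^{(m)}$, lower semicontinuity gives
$B_\pm[h]\le\liminf_mB^{(m)}_\pm[h]$. These vectors are a form core for $A$. Using
\eqref{forms} and lower semicontinuity once more, we get
\[
B_-\le\eps A+b(\eps)\quad(0<\eps<1),\qquad B_+\le\kappa_1(A+1).
\]
Thus \eqref{sub} holds and $\cQ=\dom(A^{1/2})$. Replacing $\Omega$ by $\Omega_m$ changes
$e^{-i\tau B}$ by at most $2\delta_m/k_m$ in norm. Therefore
\begin{equation}\label{close}
\|U(\tau)^ke-U_m(\tau)^ke\|\le2\delta_m,\qquad \tau\in\R,\quad 0\le k\le k_m .
\end{equation}

Put $a_k(t):=(U(t/k)^ke,e)$, and suppose that $a_k\to a$ weakly in $L^2(0,T)$ for some
$T>0$. We derive a contradiction, which will prove the theorem.

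By \eqref{forms}, $C^{(m)}\ge-b(\frac12)$ and $(C^{(m)}e,e)\le\kappa_1$. Hence
$|C^{(m)}|[e]\le\kappa_2:=\kappa_1+2b(\frac12)$. From \eqref{lie} and \eqref{close} we get
\[
|a_{k_m}(t)-1|\le\kappa_2t+3\delta_m,\qquad 0\le t\le1 .
\]
Decreasing $T$, we may assume $T\le1/(2\kappa_2)$. Then $\operatorname{Re}a\ge\frac12$ a.e.\ on
$(0,T)$.

Let $I_m$ be the set of integers $k$ with $T/10<k/n_m\le T/5$, and consider
\[
\Sigma_m:=\frac1{n_m}\sum_{k\in I_m}\int_4^5\big(U(t/n_m)^ke,e\big)\,dt .
\]
By \eqref{e2} and \eqref{close}, $|\Sigma_m|\le10\delta_m\to0$. On the other hand, the
$k$-th integral is the mean value of $a_k$ over $[4s,5s]$, where $s=k/n_m$. The
functions $s^{-1}1_{[4s,5s]}$ with $T/10\le s\le T/5$ form a compact subset of
$L^2(0,T)$, and weak convergence is uniform on compact sets. So the real part of each
integral is at least $\frac12-o(1)$, uniformly in $k\in I_m$. This gives
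$\liminf_m\operatorname{Re}\Sigma_m\ge T/20$, a contradiction. \qed

\end{document}
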